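# A Short Proof for Equivalence Testing of Weighted Automata over Partially Commutative Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Chatterjee, Datta and Mukhopadhyay showed that weighted automata over a partially commutative monoid can be tested for equivalence in deterministic quasi-polynomial time when a constant number $k$ of cliques cover the non-commutation graph. We give a short, self-contained proof. It works over every field, and for $s$ states and $n$ letters it lowers the running time from $(nks)^{O(k^2\log ns)}$ to $(nks)^{O(k)}$.

The algorithm computes a few powers of one explicit matrix. Its correctness rests on a dimension count and a classical argument about poles of rational functions. The same count also gives their randomized algorithm for graphs covered by $k$ cliques and stars.

## 1 Introduction

A $k$-tape automaton accepts $k$-tuples of words, and the equivalence problem asks whether two such automata accept the same tuples. For nondeterministic automata this is undecidable [Gri68]. For deterministic automata with two tapes, Friedman and Greibach gave a polynomial-time algorithm [FG82].

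The deterministic problem is a special case of equivalence of *weighted* automata, where every input must receive the same weight from both machines. With one tape and weights in a field, this takes polynomial time [Sch61, Tze92]. Harju and Karhumäki proved decidability for any number of tapes [HK91], and Worrell found a randomized polynomial-time algorithm for fixed $k$ [Wor13]. Arvind, Chatterjee, Datta and Mukhopadhyay then obtained a deterministic quasi-polynomial algorithm [ACDM20]. Later, Arvind, Chatterjee and Mukhopadhyay achieved deterministic time $(ns)^{2^{O(k\log k)}}$ over $\mathbb Q$ [ACM24].

The result of [ACDM20] holds more generally for *partially commutative monoids* (pc monoids). Such a monoid $M$ is described by its *non-commutation graph* $G_M$, in which two letters are adjacent when they do not commute. A *clique cover* is a family of cliques, possibly overlapping, that together contain every vertex and every edge. Automata with $k$ tapes correspond to $k$ disjoint cliques. Equivalence reduces to testing whether the difference automaton is zero, so we state the results for zero testing.

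**Theorem 1.** *Let $\mathbb F$ be any field, and let $A$ be an $\mathbb F$-weighted automaton with $s$ states over a pc monoid $M$ on $n$ letters. Given $A$ and a clique cover of $G_M$ of size $k$, one can decide whether $A$ is zero in deterministic time $(nks)^{O(k)}$.*

This contains the main theorem of [ACDM20] (Theorem 1 there), which gives time $(nks)^{O(k^2\log ns)}$ over infinite fields. In particular, the bound applies to weighted $k$-tape automata and to deterministic $k$-tape automata. Field operations have unit cost. Over $\mathbb Q$, all the numbers that occur have polynomial bit length.

The second theorem of [ACDM20] follows from the same method.

**Theorem 2.** *Let $\mathbb F$ be infinite, and let $A$ and $M$ be as above. Given $k$ subgraphs that cover the edges of $G_M$, each a clique or a star, one can decide whether $A$ is zero in randomized time $(ns)^{O(k)}$.*

**Remark.** The proof of the deterministic bound in [ACDM20] imports two substantial results. One is Worrell's bound on the length of a shortest nonzero word, which uses the Amitsur–Levitzki theorem, crossed product division algebras and Ore localization. The other is the Forbes–Shpilka hitting set [FS13], which is lifted by an induction on the tapes. The algorithm of [ACM24] also uses the length bound, together with a mutual recursion between identity testing and rank computation over a universal skew field. Our proof needs none of these, and it relies on no outside result beyond elementary algebra.

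**Proof Overview:** We substitute for each letter a power series in $z_1,\dots,z_k$, with one variable per clique. The coefficients lie in $\mathbb F(q,t_1,\dots,t_k)$, and the only failure of commutativity among the variables is $z_it_i=qt_iz_i$. There are two steps.

1. The substitution sends distinct elements of $M$ to linearly independent series, so no information is lost.
2. After substitution, the automaton becomes a system of $s$ linear equations whose coefficients have degree at most one in each $z_i$. A box of side $N=(k+1)(s+1)$ has more than $s$ times as many lattice points as the next layer outside it. It follows that an output which vanishes on the box vanishes everywhere.

The algorithm therefore computes only the coefficients in the box.

For a single clique, the first step is known. It is Makar-Limanov's construction of free subalgebras [ML83] (see also Lorenz [Lor86]), and we reproduce the argument of Bell and Rogalski [BR12, Section 2] for $n$ letters. The second step adapts the counting used in Padé approximation and in Tamari's proof of the Ore condition [Tam54].

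A faithful substitution followed by truncation also underlies recent hitting points for noncommutative formulas and branching programs, which use iterated integrals and Wronskians [OAI26a, BLM+26]. See [OAI26b, Lu26] for related constructions. These results concern one tape. Their dimension bounds are at least quadratic in the program size, so applying them tape by tape gives an exponent that is exponential in $k$. Our contribution is to observe that, in skew power series, a single count handles all the tapes and the word length together. To our knowledge, the resulting deterministic bound is new.

Section 2 fixes notation, and Section 3 proves the truncation bound. Theorems 1 and 2 are proved in Sections 4 and 5. Two routine verifications are in the appendix.

## 2 Preliminaries

**Pc Monoids:** The alphabet is $X=\{1,\dots,n\}$, and $\epsilon$ is the empty word. Write $w\sim w'$ if $w'$ arises from $w$ by repeatedly swapping consecutive letters that are non-adjacent in $G_M$. Then $M=X^*/{\sim}$. For $Z\subseteq X$, let $w|_Z$ be the word obtained from $w$ by deleting the letters outside $Z$. The following fact is classical [CP85, Die90], and Appendix A recalls its short proof.

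**Lemma 3.** *Let $X_1,\dots,X_k$ be a clique cover of $G_M$. Then $w\sim w'$ if and only if $w|_{X_i}=w'|_{X_i}$ for every $i$.*

**Automata Theory:** An automaton $A$ with $s$ states consists of a row $u\in\mathbb F^{1\times s}$, a column $v\in\mathbb F^{s\times1}$, and matrices $A_x\in\mathbb F^{s\times s}$ for $x\in X$. For $w=x_1\cdots x_d$, put $A_w=A_{x_1}\cdots A_{x_d}$. The weight of a class $m\in M$ is
$$A(m)=\sum_{w\in m}uA_wv,$$
and $A$ is *zero* if all these weights vanish. The difference of two automata is their direct sum with one final vector negated.

**Skew Power Series:** Let $K\supseteq\mathbb F$ be a field with commuting automorphisms $\sigma_1,\dots,\sigma_k$ that fix $\mathbb F$. For $a\in\mathbb N^k$, write $z^a=z_1^{a_1}\cdots z_k^{a_k}$ and $\sigma^a=\sigma_1^{a_1}\cdots\sigma_k^{a_k}$. Let $R$ be the ring of formal series $\sum_a f_az^a$, with $f_a\in K$, multiplied by the rule
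$$(fz^a)(gz^b)=f\,\sigma^a(g)\,z^{a+b}.$$
The field $\mathbb F$ is central in $R$. Scalars from $K$ always act on the left, so right multiplication by a series is $K$-linear. The ring $R$ has no zero divisors, because the lexicographically least term of a product is the product of the least terms.

Let $V_N$ be the $K$-span of the monomials $z^a$ with all $a_i<N$. Let $J_N$ be the set of series in which none of these monomials occurs. Then $R=V_N\oplus J_N$, and $J_N$ is a two-sided ideal. We write $\lfloor f\rfloor$ for the component of $f$ in $V_N$, and apply this entrywise to vectors. Note that $V_NV_2\subseteq V_{N+1}$.

A substitution $\varphi:X\to R$ extends multiplicatively to words. We call it *faithful* if $\varphi(w)$ depends only on the class of $w$, and the resulting series $\varphi(m)$, $m\in M$, are linearly independent over $\mathbb F$.

## 3 A Schützenberger Type Theorem for Skew Power Series

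Schützenberger's theorem says that a nonzero one-tape automaton is nonzero on a short word [Sch61]. The next statement bounds both the word length and the precision needed in $R$. From now on,
$$N=(k+1)(s+1).$$

**Theorem 4.** *Let $\Lambda\in R^{s\times s}$, $u\in\mathbb F^{1\times s}$ and $v\in\mathbb F^{s\times1}$. Suppose that $\Delta\in V_2$ is invertible in $R$ and that all entries of $\Lambda\Delta$ lie in $V_2$. If $u\Lambda^\ell v\in J_N$ for $0\le\ell<N$, then $u\Lambda^\ell v=0$ for all $\ell\ge0$.*

*Proof.* Adjoin a central variable $z_0$, that is, take $\sigma_0$ to be the identity. Within this proof, $V_N$, $J_N$ and $\lfloor\cdot\rfloor$ refer to all $k+1$ variables. Put
$$Y=\sum_{\ell\ge0}z_0^\ell\,u\Lambda^\ell=u(I-z_0\Lambda)^{-1},\qquad L=(I-z_0\Lambda)\Delta .$$
The matrix $L$ is invertible, its entries lie in $V_2$, and $YL=u\Delta$. The hypothesis says that $Yv\in J_N$, and we must show that $Yv=0$.

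For $r\in V_N$, consider the row vector
$$\rho(r)=(\lfloor rY\rfloor-rY)\,L=\lfloor rY\rfloor L-ru\Delta .$$
Its entries lie in $J_N$ by the first expression, and in $V_{N+1}$ by the second. So $\rho$ is a $K$-linear map from a space of dimension $N^{k+1}$ to a space of dimension $s\big((N+1)^{k+1}-N^{k+1}\big)$. The second number is smaller, since
$$\Big(1+\frac1N\Big)^{k+1}\le \exp\Big(\frac1{s+1}\Big)<\Big(1-\frac1{s+1}\Big)^{-1}=1+\frac1s .$$
Hence $\rho(r)=0$ for some $r\ne0$. As $L$ is invertible, $rY=\lfloor rY\rfloor$, and therefore $rYv\in V_N$. Also $rYv\in J_N$, because $J_N$ is an ideal. Thus $rYv=0$. There are no zero divisors, so $Yv=0$. ∎

To turn this into a test, fix a substitution $\varphi$. Identify $R/J_N$ with the space of row vectors over $K$ indexed by $\{0,\dots,N-1\}^k$. Let $e$ be the row that represents $1$, let $B_x$ be the matrix of right multiplication by $\varphi(x)$, and put
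$$W=\sum_{x\in X}A_x\otimes B_x .$$

**Corollary 5.** *Suppose that $\varphi$ is faithful, that $\Delta\in V_2$ is invertible in $R$, and that $\varphi(x)\Delta\in V_2$ for every letter $x$. Then $A$ is zero if and only if*
$$(u\otimes e)\,W^\ell\,(v\otimes I)=0\qquad\text{for }0\le\ell<N. \tag{1}$$

*Proof.* Let $\Lambda=\sum_xA_x\varphi(x)$. Then
$$u\Lambda^\ell v=\sum_{|w|=\ell}(uA_wv)\,\varphi(w)=\sum_{m\in M,\ |m|=\ell}A(m)\,\varphi(m).$$
By faithfulness, $A$ is zero exactly when all these series vanish. By Theorem 4, this happens exactly when $\lfloor u\Lambda^\ell v\rfloor=0$ for $\ell<N$. The coefficient vector of $\lfloor u\Lambda^\ell v\rfloor$ is $\sum_{|w|=\ell}(uA_wv)\,eB_w$, which is the left side of (1). ∎

## 4 Deterministic Zero Testing for Clique Covers

Let $X_1,\dots,X_k$ be the given cover. We need a faithful substitution whose coefficients involve few variables, so that (1) can be expanded in full.

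**The Substitution:** Take $K=\mathbb F(q,t_1,\dots,t_k)$, where $q$ and the $t_i$ are indeterminates. Let $\sigma_i$ send $t_i$ to $qt_i$ and fix the other indeterminates. For $x\in X=\{1,\dots,n\}$, define
$$\alpha_x=1+q^x,\qquad c_x(t)=\frac1{t-\alpha_x},\qquad \varphi(x)=\prod_{i:\ x\in X_i}c_x(t_i)\,(1-z_i)^{-1}.$$
A series in $z_i$ with coefficients in $\mathbb F(q,t_i)$ commutes with any such series for a different index. In particular, the order of the factors indexed by $i$ does not matter.

Each progression $P_x=\{q^j\alpha_x:j\in\mathbb Z\}$ has pairwise distinct terms. Different progressions are disjoint: if $q^j\alpha_x=\alpha_y$, then comparing lowest terms in $q$ gives $j=0$, and so $x=y$.

We first treat one clique. For $w=x_1\cdots x_d$, put
$$U_{i,w}=(1-z_i)^{-1}\,c_{x_1}(t_i)\,(1-z_i)^{-1}\cdots c_{x_d}(t_i)\,(1-z_i)^{-1}.$$

**Lemma 6** (after [ML83, BR12]). *For each $i$, the series $U_{i,w}$, $w\in X^*$, are linearly independent over $K$.*

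*Proof.* Drop the index $i$, and view the elements of $K$ as rational functions of $t$ over the field generated by the other indeterminates. We use one fact about poles.

> (∗) If $g\in K$ has a pole in $P_y$, then $\sigma g-g$ has at least two distinct poles in $P_y$.

Indeed, let $j_0$ and $j_1$ be the least and greatest $j$ for which $q^j\alpha_y$ is a pole of $g$. Then $q^{j_0-1}\alpha_y$ is a pole of $g(qt)$ but not of $g(t)$, and $q^{j_1}\alpha_y$ is a pole of $g(t)$ but not of $g(qt)$.

We show that no nontrivial finite sum $f=\sum_w\lambda_wU_w$, with $\lambda_w\in K$, is even a polynomial in $z$. Suppose otherwise. Order words by length and then lexicographically. Choose such a sum in which the largest word $w^*$ with a nonzero coefficient is as small as possible, and scale it so that $\lambda_{w^*}=1$.

By definition, $(1-z)U_\epsilon=1$ and $(1-z)U_{xw}=c_xU_w$. Since $z\lambda=\sigma(\lambda)z$, we obtain
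$$(z-1)f+\sigma(\lambda_\epsilon)=\sum_w\mu_wU_w,\qquad\text{where}\quad \mu_w=\sigma(\lambda_w)-\lambda_w-\sum_{x\in X}\sigma(\lambda_{xw})\,c_x .$$
The left side is again a polynomial in $z$, and $\mu_w=0$ for all $w\ge w^*$. By minimality, every $\mu_w$ is zero.

The series $U_\epsilon=1+z+z^2+\cdots$ is not a polynomial, so $w^*=yw$ for some letter $y$ and word $w$. For each letter $x$, the word $xw$ has the same length as $w^*$. Hence $\mu_{xw}=0$ says that $\sigma(\lambda_{xw})=\lambda_{xw}$, and by (∗), $\lambda_{xw}$ has no pole in $P_y$. Now $\mu_w=0$ reads
$$\sigma(\lambda_w)-\lambda_w=c_y+\sum_{x\ne y}\lambda_{xw}\,c_x .$$
The right side has exactly one pole in $P_y$, namely $\alpha_y$. This contradicts (∗). ∎

**Lemma 7.** *The substitution $\varphi$ satisfies the hypotheses of Corollary 5 with $\Delta=\prod_{i=1}^k(1-z_i)$.*

*Proof.* Clearly $\Delta\in V_2$ is invertible in $R$, and
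$$\varphi(x)\Delta=\prod_{i:\ x\in X_i}c_x(t_i)\prod_{i:\ x\notin X_i}(1-z_i)\ \in V_2.$$
Grouping the factors of $\varphi(w)$ by their index gives
$$\Delta^{-1}\varphi(w)=U_{1,w_1}\cdots U_{k,w_k},\qquad\text{where } w_i=w|_{X_i}. \tag{2}$$
By Lemma 3, the tuple $(w_1,\dots,w_k)$ depends only on the class of $w$, and it determines that class.

The coefficient of $z^a$ in (2) is the product, over $i$, of the coefficient of $z_i^{a_i}$ in $U_{i,w_i}$. In other words, the coefficient array of (2) is the tensor product of $k$ coefficient sequences. Tensor products of linearly independent families are linearly independent. So by Lemma 6, the series $\Delta^{-1}\varphi(m)$, $m\in M$, are independent over $K$. Since $\mathbb F$ is central, the $\varphi(m)$ are independent over $\mathbb F$. ∎

**Proof of Theorem 1.** We have $z_i^j\,c_x(t_i)(1-z_i)^{-1}=\sum_{j'\ge j}c_x(q^jt_i)\,z_i^{j'}$. Therefore $B_x=B_{x,1}\otimes\cdots\otimes B_{x,k}$, where $B_{x,i}$ is the $N\times N$ identity matrix if $x\notin X_i$, and otherwise
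$$B_{x,i}[j,j']=\begin{cases}\dfrac1{q^jt_i-1-q^x}&\text{if } j\le j',\\[2mm] 0&\text{if } j>j',\end{cases}\qquad 0\le j,j'<N .$$
The algorithm forms $W=\sum_xA_x\otimes B_x$ and checks (1). It is correct by Corollary 5 and Lemma 7.

For the running time, let $D$ be the product of the $knN$ nonzero polynomials $q^jt_i-1-q^x$, over $1\le i\le k$, $x\in X$ and $0\le j<N$. Replacing $W$ by $DW$ does not affect (1). The matrix $DW$ has dimension $sN^k$, and its entries are polynomials in $k+1$ commuting variables, of degree at most $\delta=knN(N+n)$.

Compute the rows $(u\otimes e)(DW)^\ell$ successively for $\ell<N$, and multiply each by $v\otimes I$. Every polynomial that occurs has at most $(N\delta+1)^{k+1}$ coefficients, and we store all of them. Since $N=O(ks)$, schoolbook arithmetic takes $(nks)^{O(k)}$ operations in total. Appendix B bounds the bit lengths over $\mathbb Q$. ∎

## 5 Randomized Zero Testing for Covers by Cliques and Stars

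We now apply Corollary 5 to a substitution that records positions, as the matrix substitutions of [Wor13] and [ACDM20] do. We also use the Polynomial Identity Lemma [DL78, Zip79, Sch80]: a nonzero polynomial of degree at most $d$ vanishes with probability at most $d/|T|$ when its variables are drawn independently and uniformly from a finite set $T\subseteq\mathbb F$.

**Proof of Theorem 2.** We may assume $k\le n$, since $n$ stars cover the edges of any graph on $X$. Let $X_i$ be the vertex set of the $i$th subgraph. Put $C_i=X_i$ for a clique, and let $C_i$ consist of the centre for a star. Distinct letters $x,y$ are then adjacent exactly when, for some $i$, both lie in $X_i$ and at least one lies in $C_i$.

Let $K$ be generated over $\mathbb F$ by indeterminates $\xi_x$ and $\xi_{i,x,j}$, for $x\in X$, $1\le i\le k$ and $j\in\mathbb Z$. Let $\sigma_i$ send each $\xi_{i,x,j}$ to $\xi_{i,x,j+1}$ and fix the other indeterminates. Put
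$$\varphi(x)=\xi_x\prod_{i:\ x\in X_i}\xi_{i,x,0}\prod_{i:\ x\in C_i}z_i\ \in V_2 .$$
Each $\varphi(w)$ is a single monomial. An occurrence of $x$ in $w$ contributes $\xi_x$ to its coefficient. For each $i$ with $x\in X_i$, it also contributes $\xi_{i,x,j}$, where the *label* $j$ counts the earlier positions of $w$ that hold a letter of $C_i$.

Swapping consecutive non-adjacent letters changes no label, so $\varphi(w)$ depends only on the class of $w$. Conversely, $\varphi(w)$ determines how often each letter occurs. For an edge $\{x,y\}$, choose $i$ with, say, $x\in X_i$ and $y\in C_i$. For this $i$, an occurrence of $y$ with label $j$ precedes an occurrence of $x$ with label $j'$ exactly when $j<j'$. So $\varphi(w)$ also determines $w|_{\{x,y\}}$. By Lemma 3, applied to the cover by all vertices and edges, distinct classes give distinct monomials. Hence $\varphi$ is faithful, and Corollary 5 applies with $\Delta=1$.

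Row $a$ of $B_x$ has at most one nonzero entry, namely $\xi_x\prod_{i:\,x\in X_i}\xi_{i,x,a_i}$. The entries of (1) are thus polynomials of degree less than $(k+1)N$ in at most $n+knN$ variables. Give these variables random values from a set of $2(k+1)N$ field elements, and evaluate (1). A zero automaton always passes, and a nonzero one is detected with probability at least $1/2$. The matrices have dimension $sN^k$ and $k\le n$, so the time is $(ns)^{O(k)}$. ∎

## A The Proof of Lemma 3

No clique contains two distinct commuting letters, so a permitted swap changes no projection.

For the converse, suppose the projections agree, and induct on $|w|$. Every letter lies in some clique, so $w$ and $w'$ contain the same letters. This settles the case $w=\epsilon$. Otherwise write $w=xw_1$ and $w'=w_2xw_3$, where $x$ does not occur in $w_2$.

If a letter of $w_2$ were adjacent to $x$, some $X_i$ would contain both. Then $w|_{X_i}$ would begin with $x$ and $w'|_{X_i}$ would not. Hence $x$ commutes with every letter of $w_2$, and $w'\sim xw_2w_3$. Cancelling $x$ shows that $w_1$ and $w_2w_3$ have the same projections. By induction $w_1\sim w_2w_3$, and so $w\sim w'$. ∎

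## B Bit Lengths over the Rationals

Multiply $u$, $v$ and all the $A_x$ by a common denominator. This scales each weight $A(m)$ by a nonzero number, since equivalent words have equal length. We may therefore assume that all entries are integers of absolute value at most $H$, where $H\ge1$ and $\log H$ is polynomial in the input length.

Measure a polynomial by the sum of the absolute values of its coefficients. This norm is subadditive and submultiplicative, and each entry of $DW$ has norm at most $nH3^{knN}$. Every coefficient computed in the proof of Theorem 1 therefore has absolute value at most $sH^2\big(sN^k\,nH\,3^{knN}\big)^N$. Its bit length is polynomial in $n$, $k$, $s$ and $\log H$.
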